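\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the $L^{p}-L^{p'}$ estimates\\ for matrix Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naumkin and Weder proved $L^{p}-L^{p'}$ estimates, and their Sobolev versions, for matrix Schr\"odinger equations on the half-line. Their theorem allows any selfadjoint boundary condition and any selfadjoint potential with $\int_0^\infty(1+x)|V(x)|\,dx<\infty$, with or without a resonance at zero energy. We give a short, self-contained proof. An elementary Wronskian identity shows that the scattering matrix solves a linear system whose coefficients lie in the Wiener algebra and which has full rank at every energy, including zero and infinity. One application of Wiener's theorem then replaces the Marchenko equation and the low- and high-energy expansions of the Jost matrix.
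\end{abstract}

\section{Introduction.}

The subject of this paper is the decay in time of the solutions of
\begin{equation}\label{problem}
\left\{
\begin{array}{l}
i\partial_t u(t,x)=\bigl(-\partial_x^2+V(x)\bigr)u(t,x),\qquad t\in\R,\ x\in\R^+:=(0,\infty),\\[2pt]
A^\dagger\partial_xu(t,0)-B^\dagger u(t,0)=0.
\end{array}\right.
\end{equation}
Here $u$ takes values in $\C^n$, and the dagger is the adjoint. We assume throughout that $V$ is a measurable $n\times n$ matrix function with
\begin{equation}\label{V}
V(x)=V(x)^\dagger,\qquad \int_0^\infty(1+x)\,|V(x)|\,dx<\infty,
\end{equation}
and that the constant $n\times n$ matrices $A,B$ obey
\begin{equation}\label{AB}
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.
\end{equation}
Every selfadjoint boundary condition can be written in this way. In particular, taking $V$ diagonal gives the quantum star graphs with arbitrary vertex coupling. Let $H$ be the Hamiltonian of \eqref{problem}, defined in Subsection~\ref{sec:H}, and let $\Pc$ be the projector onto its continuous subspace.

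Our aim is a simple proof of the estimates for $e^{-itH}\Pc$ due to Naumkin and Weder \cite{NW}.

\subsection*{Notation.}

We write $L^p$ and $W_{1,p}$ for the Lebesgue and Sobolev spaces of $\C^n$-valued functions on $\R^+$, and $(\phi,\psi):=\int_0^\infty\phi^\dagger\psi\,dx$. A prime on a function is a derivative in $x$, and $[F;G]:=FG'-F'G$ is the Wronskian. The space of bounded operators from $X$ to $Y$ is $\mathcal B(X,Y)$. The constant $C$ may change from line to line.

The Wiener algebra $\cA$ consists of the scalar, vector or matrix functions
\[
a(k)=c+\int_\R e^{iks}g(s)\,ds,\qquad k\in\R,\qquad \|a\|_{\cA}:=|c|+\int_\R|g(s)|\,ds<\infty .
\]
They are continuous on $\R\cup\{\infty\}$, with $a(\infty)=c$. Those with $c=0$ form the closed ideal $\cA_0$. The norm is submultiplicative, and it does not change when $a(k)$ is replaced by $a(-k)$ or $a(k)^\dagger$. The functions $(1\pm ik)^{-1}=\int_0^\infty e^{\mp iks}e^{-s}ds$ belong to $\cA$, hence so do $k(1\pm ik)^{-1}$. By Fubini's theorem, if $x\mapsto a(\cdot,x)$ is in $L^1(\R^+;\cA)$ and $\alpha\in\R\setminus\{0\}$, then
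\begin{equation}\label{fubini}
b(k):=\int_0^\infty e^{i\alpha kx}a(k,x)\,dx\quad\text{belongs to }\cA_0,\qquad \|b\|_{\cA}\le\int_0^\infty\|a(\cdot,x)\|_{\cA}\,dx .
\end{equation}

\subsection{Main results.}

Let $Q$ be the orthogonal projector of $\C^n$ onto $\ker A^\dagger=(\operatorname{Ran}A)^\perp$. It selects the Dirichlet part of the boundary condition. Set
\[
W_{1,p}^{A,B}:=\{\psi\in W_{1,p}:\ Q\psi(0)=0\},\qquad 1\le p\le\infty .
\]
These are the spaces of \cite{NW}, described without diagonalizing $A$ and $B$.\footnote{In \cite{NW} the Dirichlet components are taken in the closure of $C_0^\infty(\R^+)$. For $p<\infty$ this means that they vanish at $0$. For $p=\infty$ it has to be read in the same way, because the norm closure would force the derivative to vanish at $0$ too. That already fails for the free Dirichlet solution $(1+4it)^{-3/2}xe^{-x^2/(1+4it)}$.}
The next two statements are Theorems 1.1 and 1.2 of that paper.

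\begin{theorem}[The $L^p-L^{p'}$ estimate]\label{thm:main}
Assume \eqref{V} and \eqref{AB}. Let $1\le p\le2$ and $1/p+1/p'=1$. Then, for every real $t\ne0$,
\begin{align}
\bigl\|e^{-itH}\Pc\bigr\|_{\mathcal B(L^p,L^{p'})}&\le C\,|t|^{-(1/p-1/2)},\label{est1}\\
\bigl\|e^{-itH}\Pc\bigr\|_{\mathcal B(W_{1,p}^{A,B},\,W_{1,p'}^{A,B})}&\le C\,|t|^{-(1/p-1/2)}.\label{est2}
\end{align}
\end{theorem}

A pair $(q,r)$ is called admissible if $2\le r\le\infty$ and $2/q=1/2-1/r$.

\begin{theorem}[Strichartz estimates]\label{thm:str}
Assume \eqref{V} and \eqref{AB}, and let $(q,r)$ and $(\gamma,\rho)$ be admissible. Let $\mathcal I$ be an interval and $t_0\in\overline{\mathcal I}$. For $\varphi\in L^2$ and $F\in L^{\gamma'}(\mathcal I,L^{\rho'})$,
\[
\bigl\|e^{-itH}\Pc\varphi\bigr\|_{L^q(\R,L^r)}\le C\|\varphi\|_{L^2},\qquad
\Bigl\|\int_{t_0}^te^{-i(t-s)H}\Pc F(s)\,ds\Bigr\|_{L^q(\mathcal I,L^r)}\le C\|F\|_{L^{\gamma'}(\mathcal I,L^{\rho'})},
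\]
with $C$ independent of $\mathcal I$. The two functions of $t$ on the left are continuous with values in $L^2$, on $\R$ and on $\overline{\mathcal I}$ respectively.
\end{theorem}

\subsubsection{The equation on the full line.}

Consider an $n\times n$ equation on $\R$ with a selfadjoint potential in $L^1(\R,(1+|x|)dx)$, and possibly a selfadjoint point interaction at the origin. The map $\phi\mapsto(\phi(x),\phi(-x))$, $x>0$, turns it into a problem \eqref{problem} of size $2n$. This map is unitary in $L^2$, and it preserves the Lebesgue and Sobolev norms over $\R\setminus\{0\}$ up to constants. Both theorems therefore carry over to the line, as in \cite[Corollary 1.3]{NW}.

\subsection*{Comments on the proof and on the literature.}

For scalar equations on the line, the $L^p-L^{p'}$ estimate goes back to Weder \cite{W00}. Goldberg and Schlag \cite{GS} lowered the hypothesis to one moment of $V$ in the generic case, and to two moments in the exceptional case, where there is a resonance at zero energy. That one moment suffices in both cases was shown by Weder \cite{W03} for the Dirichlet half-line, and by Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} for the line. Work after \cite{NW} includes the $L^p$ boundedness of the matrix wave operators \cite{W22} and a discrete analogue in the generic case \cite{BFGN}.

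We keep the strategy of \cite{W03,EKMT,NW}, which is to deduce the decay from the fact that the scattering matrix $S$ belongs to $\cA$. The difficulty lies in that fact. Its proof in \cite{NW} extends an argument of Agranovich and Marchenko \cite{AM}. It uses the Marchenko equation with its bound-state data, the small-energy block expansion of the Jost matrix by Aktosun, Klaus and Weder \cite{AKW}, and the normal form and high-energy analysis of \cite{AW}. Low and high energies are then inverted separately. Even in the scalar case, the proof in \cite{EKMT} passes through the Marchenko equation, following Guseinov \cite{Gu}.

Two observations replace these tools here. The first is an exact formula for the Wronskian of the Jost solutions at energies $0$ and $k^2$ (Proposition~\ref{prop:Z}). It is proved by one differentiation, and it yields both Guseinov's lemma \cite[Lemma 2.2]{EKMT} and the expansion $ikI+o(k)$ of \cite[Proposition 5.2]{AKW}. The second is that three consequences of the boundary condition, used together, determine $S$ at all energies (proof of Theorem~\ref{thm:S}). The generic and exceptional cases are never separated.

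We have not found these two steps in the literature. The nearest idea that we know is due to Frayer, Hryniv, Mykytyuk and Perry \cite{FHMP,HMP}. For nonnegative scalar operators they pass to a first-order system by a Riccati substitution. Like our formula, this exploits the integrability of the derivative of the zero-energy Jost solution. The material of Subsections~\ref{sec:H}--\ref{sec:F} is known \cite{AM,AKW,W15}, and the Volterra iteration is the classical one of \cite{DT}. We include proofs, so that Theorem~\ref{thm:main} rests only on basic spectral theory, Wiener's theorem and the Riesz--Thorin theorem.

\medskip
Section~\ref{sec:scat} develops the scattering theory and ends with the proof that $S\in\cA$. Section~\ref{sec:est} derives the estimates.

\section{Scattering theory on the half-line.}\label{sec:scat}

\subsection{The boundary condition and the Hamiltonian.}\label{sec:H}

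For a vector or matrix function $\psi$, put $\Gamma\psi:=A^\dagger\psi'(0)-B^\dagger\psi(0)$. By \eqref{AB}, the space $\{(A\xi,B\xi):\xi\in\C^n\}$ is contained in $\{(a,b):A^\dagger b=B^\dagger a\}$, and both have dimension $n$. So $\Gamma\psi=0$ if and only if $\psi(0)=A\xi$ and $\psi'(0)=B\xi$ for some $\xi$. Consequently,
\begin{equation}\label{bc}
\Gamma\psi=0\ \Longrightarrow\ Q\psi(0)=0,\qquad\quad
\Gamma\phi=\Gamma\psi=0\ \Longrightarrow\ [\phi^\dagger;\psi](0)=0 .
\end{equation}

On $W_{1,2}^{A,B}$ consider the symmetric form
\[
h(\phi,\psi):=(\phi',\psi')+(\phi,V\psi)+\eta^\dagger A^\dagger B\xi,\qquad\text{where }\phi(0)=A\eta,\ \psi(0)=A\xi .
\]
By \eqref{AB}, the choice of $\eta$ and $\xi$ is irrelevant. Since $\|\psi\|_{L^\infty}^2\le2\|\psi\|_{L^2}\|\psi'\|_{L^2}$, the quantity $h(\psi,\psi)+\lambda\|\psi\|^2_{L^2}$ is comparable to $\|\psi\|^2_{W_{1,2}}$ for a large constant $\lambda$. Thus $h$ is closed and bounded below. As in \cite{NW}, $H$ is the associated selfadjoint operator. The contraction $e^{-itH}\Pc$ commutes with $(H+\lambda)^{1/2}$, so for all $t$,
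\begin{equation}\label{L2}
\bigl\|e^{-itH}\Pc\bigr\|_{\mathcal B(L^2,L^2)}\le1,\qquad
\bigl\|e^{-itH}\Pc\bigr\|_{\mathcal B(W_{1,2}^{A,B},\,W_{1,2}^{A,B})}\le C .
\end{equation}
If $\psi\in W_{1,2}$, $-\psi''+V\psi\in L^2$ and $\Gamma\psi=0$, an integration by parts in $h$ shows that $\psi$ is in the domain of $H$ and $H\psi=-\psi''+V\psi$.

\subsection{The Jost solution and the scattering matrix.}

Let $\sigma(x):=\int_x^\infty|V(y)|\,dy$ and $\sigma_1(x):=\int_x^\infty y|V(y)|\,dy$. Note that $\int_0^\infty\sigma\,dx=\sigma_1(0)<\infty$.

\begin{proposition}\label{prop:jost}
For $\im k\ge0$ and $x\ge0$, the equation
\begin{equation}\label{m}
m''+2ikm'=Vm
\end{equation}
has a bounded $n\times n$ solution $m(k,x)$ with $|m'(k,x)|\le C\sigma(x)$ and $m(k,x)\to I$ as $x\to\infty$. Both $m$ and $m'$ are continuous in $(k,x)$ and analytic in $\im k>0$. For real $k$, the maps $x\mapsto m(\cdot,x)-I$ and $x\mapsto m'(\cdot,x)$ are bounded and continuous from $[0,\infty)$ to $\cA_0$.
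\end{proposition}

\begin{proof}
Let $d(k,s):=\int_0^se^{2ikz}dz$ for $s\ge0$. Then $|d(k,s)|\le s$, and $s\mapsto d(\cdot,s)$ is a Lipschitz map into $\cA_0$ with $\|d(\cdot,s)\|_{\cA}=s$. Define
\[
m_0:=I,\qquad m_{j+1}(k,x):=\int_x^\infty d(k,y-x)V(y)m_j(k,y)\,dy .
\]
By induction, $|m_j(k,x)|$ and $\|m_j(\cdot,x)\|_{\cA}$ are at most $\sigma_1(x)^j/j!$, and $m_j(\cdot,x)\in\cA_0$ for $j\ge1$. Hence $m:=\sum_jm_j$ converges uniformly in both senses, and inherits continuity and analyticity from its terms. It tends to $I$ as $x\to\infty$, and it solves $m(k,x)=I+\int_x^\infty d(k,y-x)V(y)m(k,y)\,dy$. Differentiation gives
\[
m'(k,x)=-\int_x^\infty e^{2ik(y-x)}V(y)m(k,y)\,dy .
\]
This implies \eqref{m} and the pointwise claims about $m'$. The claim about $m'$ in $\cA_0$ follows from \eqref{fubini}, in the variable $y-x$, and the continuity of translations in $L^1(\R^+;\cA)$.
\end{proof}

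The Jost solution $f_k(x):=e^{ikx}m(k,x)$ satisfies $-f_k''+Vf_k=k^2f_k$. For real $k$ the Wronskians $[f_{\pm k}^\dagger;f_k]$ are constant, because $V=V^\dagger$. Letting $x\to\infty$, we find
\begin{equation}\label{wr}
[f_k^\dagger;f_k]=2ikI,\qquad [f_{-k}^\dagger;f_k]=0,\qquad k\in\R .
\end{equation}
Put
\begin{equation}\label{L}
L(k):=\Gamma f_k=(ikA^\dagger-B^\dagger)\,m(k,0)+A^\dagger m'(k,0),\qquad\im k\ge0 .
\end{equation}
(In terms of the Jost matrix $J$ of \cite{NW}, $L(k)=-J(-\bar k)^\dagger$.) For real $k\ne0$ this matrix is invertible. Indeed, if $L(k)\xi=0$, then \eqref{bc} and \eqref{wr} give $0=[(f_k\xi)^\dagger;f_k\xi]=2ik|\xi|^2$. For such $k$ we define the scattering matrix and the physical solution by
\begin{equation}\label{S}
S(k):=-L(k)^{-1}L(-k),\qquad \Psi_k:=f_{-k}+f_kS(k).
\end{equation}
By construction $\Gamma\Psi_k=0$. Hence $0=[\Psi_k^\dagger;\Psi_k]=2ik\,(S(k)^\dagger S(k)-I)$, and $S(k)$ is unitary. Also $S(-k)S(k)=I$, so $\Psi_k=\Psi_{-k}S(k)$.

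\subsection{The generalized Fourier transform.}\label{sec:F}

For $\psi\in L^1$ and real $k\neq0$, let $\widehat\psi(k):=\int_0^\infty\Psi_k(x)^\dagger\psi(x)\,dx$. The last two facts show that $|\widehat\psi(k)|=|\widehat\psi(-k)|$.

\begin{proposition}\label{prop:spec}
If $\phi,\psi\in L^1\cap L^2$, then $\widehat\phi,\widehat\psi\in L^2(\R)$ and
\begin{equation}\label{spec}
(\phi,e^{-itH}\Pc\psi)=\frac1{4\pi}\int_\R e^{-itk^2}\,\widehat\phi(k)^\dagger\widehat\psi(k)\,dk,\qquad t\in\R .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\psi(x)=0$ for $x>b$, and let $\mu$ be the spectral measure of $H$ for the vector $\psi$. Let $v_k$ be the solution of $-v''+Vv-k^2v=\psi$ that vanishes for $x\ge b$. For $\im k\ge0$ with $\det L(k)\ne0$, put
\[
c_k:=-L(k)^{-1}\Gamma v_k,\qquad r_k:=v_k+f_kc_k,\qquad w(k):=\int_0^b\psi^\dagger r_k\,dx .
\]
Then $w$ is continuous, $r_k$ solves the same equation as $v_k$, and $\Gamma r_k=0$. If $\im k>0$, then $r_k$ and $r_k'$ decay exponentially, so $(H-k^2)r_k=\psi$. Thus $w(k)=\int(\lambda-k^2)^{-1}d\mu(\lambda)$ in the open first quadrant. By the Stieltjes inversion formula, $\mu$ is absolutely continuous, with density $\pi^{-1}\im w(\sqrt\lambda)$, on the open set of real $\lambda\ne0$ where $\det L(\sqrt\lambda)\ne0$. Here $\sqrt\lambda$ lies on the boundary of that quadrant.

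For $\lambda<0$ the density is zero, because $w(i\kappa)=((H+\kappa^2)r_{i\kappa},r_{i\kappa})$ is real. The function $\det L$ is analytic in $\im k>0$ and does not vanish identically, so it has at most countably many zeros there. Hence $\mu$ is pure point on $(-\infty,0]$.

For $k>0$ the differential equations give
\[
[r_k^\dagger;r_k]'=\psi^\dagger r_k-r_k^\dagger\psi,\qquad [\Psi_{-k}^\dagger;r_k]'=-\Psi_{-k}^\dagger\psi .
\]
Both Wronskians vanish at $x=0$ by \eqref{bc}. For $x\ge b$ we have $r_k=f_kc_k$, so by \eqref{wr} they equal $2ik|c_k|^2$ and $2ikc_k$ there. Therefore $\im w(k)=k|c_k|^2$ and $\widehat\psi(-k)=-2ikc_k$. In the variable $k=\sqrt\lambda>0$, the continuous part of $\mu$ is thus
\[
\frac1\pi\,k|c_k|^2\,2k\,dk=\frac1{4\pi}\bigl(|\widehat\psi(k)|^2+|\widehat\psi(-k)|^2\bigr)\,dk .
\]
This proves \eqref{spec} for $\phi=\psi$ and, by polarization, for all $\phi,\psi$ of bounded support.

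In general, truncate $\phi$ and $\psi$ to $(0,b)$ and let $b\to\infty$. The transforms converge pointwise, and they are Cauchy in $L^2(\R)$ by \eqref{spec} with $t=0$. So the formula passes to the limit.
\end{proof}

\subsection{The Fourier transform of the scattering matrix.}

We come to the central point.

\begin{theorem}\label{thm:S}
Under \eqref{V} and \eqref{AB}, the scattering matrix extends to an element of $\cA$.
\end{theorem}

We use Wiener's theorem \cite{GRS} in the following form: \emph{if a square matrix function $G\in\cA$ is invertible at each point of $\R\cup\{\infty\}$, then $G^{-1}\in\cA$.} The matrix case follows from the scalar one by Cramer's rule. Everything that we need at zero energy is contained in the next identity.

\begin{proposition}\label{prop:Z}
For real $k$ we have $[f_0^\dagger;f_k](0)=ikZ(k)$, where
\begin{equation}\label{Z}
Z(k):=f_0(0)^\dagger m(k,0)+2\int_0^\infty e^{2ikx}f_0'(x)^\dagger m(k,x)\,dx .
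\end{equation}
Moreover, $Z\in\cA$ and $Z(0)=I$.
\end{proposition}

\begin{proof}
Since $|f_0'|\le C\sigma$ is integrable, Proposition~\ref{prop:jost} and \eqref{fubini} show that $Z\in\cA$. Write $m=m(k,\cdot)$. From \eqref{m} and $(f_0^\dagger)''=f_0^\dagger V$ we get $[f_0^\dagger;m]'=-2ikf_0^\dagger m'$, and so
\[
\bigl(e^{2ikx}[f_0^\dagger;m]\bigr)'=-2ik\,e^{2ikx}(f_0')^\dagger m .
\]
The Wronskian on the left tends to zero as $x\to\infty$. Integration gives
\[
[f_0^\dagger;m](0)=2ik\int_0^\infty e^{2ikx}(f_0')^\dagger m\,dx .
\]
As $[f_0^\dagger;f_k](0)=ikf_0(0)^\dagger m(k,0)+[f_0^\dagger;m](0)$, the identity follows. Finally, \eqref{wr} at $k=0$ says that $2(f_0')^\dagger f_0=(f_0^\dagger f_0)'$. Hence $Z(0)=\lim_{x\to\infty}f_0(x)^\dagger f_0(x)=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $P$ be the orthogonal projector onto $\ker L(0)$, which may be trivial. Then $\Gamma(f_0P)=L(0)P=0$. By \eqref{bc}, for real $k\ne0$ the physical solution satisfies
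\[
\Gamma\Psi_k=0,\qquad Q\Psi_k(0)=0,\qquad P\,[f_0^\dagger;\Psi_k](0)=0 .
\]
Insert $\Psi_k=f_{-k}+f_kS(k)$, and divide the first equation by $1+ik$ and the third by $ik$. By Proposition~\ref{prop:Z}, the result is $X(k)S(k)=Y(k)$, with the $3n\times n$ matrices
\begin{equation}\label{XY}
X(k):=\begin{bmatrix}(1+ik)^{-1}L(k)\\ Q\,m(k,0)\\ PZ(k)\end{bmatrix},\qquad
Y(k):=\begin{bmatrix}-(1+ik)^{-1}L(-k)\\ -Q\,m(-k,0)\\ PZ(-k)\end{bmatrix}.
\end{equation}
Both belong to $\cA$, by \eqref{L} and Propositions~\ref{prop:jost} and \ref{prop:Z}. Moreover, $X(k)$ is injective at every point of $\R\cup\{\infty\}$:
\begin{itemize}
\item for real $k\ne0$, its first block is invertible;
\item at $k=0$, its first block is $L(0)$ and its third is $P$, the projector onto $\ker L(0)$;
\item at $k=\infty$, its first block is $A^\dagger$ and its second is $Q$, the projector onto $\ker A^\dagger$.
\end{itemize}
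So Wiener's theorem applies to $X^\dagger X$, and $S=(X^\dagger X)^{-1}X^\dagger Y\in\cA$.
\end{proof}

\begin{remark}
Evaluating $XS=Y$ at $0$ and at $\infty$ gives $S(0)=2P-I$ and $S(\infty)=I-2Q$. Thus the limits of $S$ studied in \cite{AKW} and \cite{AW} also come out of the proof.
\end{remark}

\section{The $L^p-L^{p'}$ and Strichartz estimates.}\label{sec:est}

Write $U(t):=e^{-itH}\Pc$. We start with the endpoint $p=1$.

\begin{proposition}\label{prop:end}
For $t\ne0$,
\[
\|U(t)\|_{\mathcal B(L^1,L^\infty)}\le C|t|^{-1/2},\qquad \|U(t)\|_{\mathcal B(W_{1,1},W_{1,\infty})}\le C|t|^{-1/2}.
\]
\end{proposition}

\begin{proof}
For $\psi\in L^1$ let $(T\psi)(k):=\int_0^\infty e^{-ikx}m(k,x)^\dagger\psi(x)\,dx$, so that
\begin{equation}\label{hatT}
\widehat\psi(k)=(T\psi)(-k)+S(k)^\dagger(T\psi)(k).
\end{equation}
By \eqref{fubini}, Proposition~\ref{prop:jost} and Theorem~\ref{thm:S}, both $T\psi$ and $\widehat\psi$ lie in $\cA_0$, with norms at most $C\|\psi\|_{L^1}$.

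For $\varepsilon>0$ and real $s$, the Gaussian integral $\int_\R e^{-(\varepsilon+it)k^2+iks}dk$ has modulus at most $(\pi/|t|)^{1/2}$. By Fubini's theorem, $|\int_\R e^{-(\varepsilon+it)k^2}a(k)\,dk|\le(\pi/|t|)^{1/2}\|a\|_{\cA}$ for all $a\in\cA_0$. Apply this to the integrable function $a=\widehat\phi^{\,\dagger}\widehat\psi$ in \eqref{spec}, and let $\varepsilon\to0$. We obtain
\begin{equation}\label{pair}
|(\phi,U(t)\psi)|\le C|t|^{-1/2}\,\bigl\|\widehat\phi^{\,\dagger}\widehat\psi\bigr\|_{\cA},\qquad\phi,\psi\in L^1\cap L^2 .
\end{equation}
The last norm is at most $C\|\phi\|_{L^1}\|\psi\|_{L^1}$, which proves the first estimate.

Now let $\psi\in W_{1,1}\subset L^1\cap L^2$. An integration by parts gives
\[
T(\psi')-ik\,T\psi=-m(k,0)^\dagger\psi(0)-\int_0^\infty e^{-ikx}m'(k,x)^\dagger\psi(x)\,dx .
\]
By \eqref{fubini}, the right side has norm at most $C(|\psi(0)|+\|\psi\|_{L^1})$ in $\cA$. Solving for $kT\psi$, we get $\|kT\psi\|_{\cA}\le C\|\psi\|_{W_{1,1}}$. Replacing $\psi$ by $\phi\in C_0^\infty(\R^+)$ and solving for $T(\phi')$, we get $\|(1\pm ik)^{-1}T(\phi')\|_{\cA}\le C\|\phi\|_{L^1}$. By \eqref{hatT} and Theorem~\ref{thm:S}, it follows that
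\[
\bigl\|(\widehat{\phi'})^\dagger\widehat\psi\bigr\|_{\cA}\le\bigl\|(1-ik)^{-1}\widehat{\phi'}\bigr\|_{\cA}\,\bigl\|(1+ik)\widehat\psi\bigr\|_{\cA}\le C\|\phi\|_{L^1}\|\psi\|_{W_{1,1}} .
\]
Now \eqref{pair}, with $\phi'$ in place of $\phi$, shows that the distributional derivative of $U(t)\psi$ is a function bounded by $C|t|^{-1/2}\|\psi\|_{W_{1,1}}$. Together with the first estimate, this proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Riesz--Thorin theorem, Proposition~\ref{prop:end} and \eqref{L2} give \eqref{est1}.

We reduce \eqref{est2} to the same interpolation theorem. Define
\[
D\psi:=\psi'+(2Q-I)\psi,\qquad
(Eg)(x):=Q\int_0^xe^{y-x}g(y)\,dy-(I-Q)\int_x^\infty e^{x-y}g(y)\,dy .
\]
For $1\le s\le\infty$, the operators $D:W_{1,s}^{A,B}\to L^s$ and $E:L^s\to W_{1,s}^{A,B}$ are bounded, and $DEg=g$. Also $D$ is injective: $D\psi=0$ means $\psi(x)=e^{-x}Q\psi(0)+e^x(I-Q)\psi(0)$, which lies in $W_{1,s}^{A,B}$ only if $\psi=0$. So $D$ and $E$ are inverse to each other.

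By Proposition~\ref{prop:end} and \eqref{L2}, $DU(t)E$ has norm at most $C|t|^{-1/2}$ from $L^1$ to $L^\infty$, and at most $C$ on $L^2$. Let $g\in L^1\cap L^2$ and $\psi=Eg$. Since $U(t)\psi\in W_{1,2}^{A,B}$, we have $U(t)\psi=E\bigl(DU(t)Eg\bigr)$. By Riesz--Thorin, this function belongs to $W_{1,p'}^{A,B}$, and
\[
\|U(t)\psi\|_{W_{1,p'}}\le C\|DU(t)Eg\|_{L^{p'}}\le C|t|^{-(1/p-1/2)}\|g\|_{L^p}\le C|t|^{-(1/p-1/2)}\|\psi\|_{W_{1,p}} .
\]
Such $\psi$ are dense in $W_{1,p}^{A,B}$, and \eqref{est2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
We use the abstract result of Keel and Tao \cite[Theorem 1.2]{KT}. It states that if operators $U(t)$ are uniformly bounded on $L^2$ and $\|U(t)U(s)^\dagger\|_{\mathcal B(L^1,L^\infty)}\le C|t-s|^{-1/2}$, then for admissible pairs $\|U(t)\varphi\|_{L^q(\R,L^r)}\le C\|\varphi\|_{L^2}$ and
\[
\Bigl\|\int_\R U(s)^\dagger F(s)\,ds\Bigr\|_{L^2}+\Bigl\|\int_{s<t}U(t)U(s)^\dagger F(s)\,ds\Bigr\|_{L^q(\R,L^r)}\le C\|F\|_{L^{\gamma'}(\R,L^{\rho'})} .
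\]
In our case $U(t)U(s)^\dagger=U(t-s)$, so the hypotheses hold by Theorem~\ref{thm:main}. Restricting $F$ to $\mathcal I\cap(t_0,\infty)$ gives the inhomogeneous estimate for $t>t_0$. The family $U(-t)$ gives it for $t<t_0$. Since $\gamma'<\infty$, the bound on the first integral, applied to $F$ restricted to short intervals, shows that $\int_{t_0}^tU(s)^\dagger F(s)\,ds$ is continuous in $L^2$. The continuity statements now follow from the strong continuity of $U(t)$.
\end{proof}

\end{document}
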